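\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1.} }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Exact equilibria of nonatomic games\\ without measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shapley objected that the measurability assumptions of nonatomic games restrict what independent players may want and do. Fixing a finitely additive probability on all coalitions removes these assumptions, but is known to guarantee only approximate equilibria. We show that they can be removed with no loss of exactness. On any atomless probability space, every game with finitely many actions and continuous payoffs has a pure Nash equilibrium under some extension of the population measure to all coalitions. Nothing is assumed about how payoffs vary across players. We obtain the same conclusion for self-confirming, peer-confirming, and Berk--Nash equilibria, for Schmeidler's nonanonymous games, and for Aumann's competitive markets. The main tool is a fixed point theorem for nonmeasurable families of correspondences. These are theorems of ZFC. In contrast, for every infinite compact metric action space, the existence of equilibria, even mixed ones, is independent of ZFC.
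\end{abstract}

\section{Introduction}

\subparagraph{Shapley's objection.}
Schmeidler \cite{Sch} proved that an anonymous game with a continuum of players and finitely many actions has a pure Nash equilibrium. Aumann \cite{Aum} had proved that a market with a continuum of traders has a competitive equilibrium. Both theorems assume that characteristics depend measurably on the agent, and both admit only measurable profiles of choices. Shapley questioned this from the start (see the account in \cite{CMS}, and Dubey and Shapley \cite{DS}). A measurable function on $[0,1]$ is continuous off a small set, so measurability makes neighboring agents alike. Nothing in a noncooperative model explains why they should be.

Cerreia-Vioglio, Maccheroni, and Schmeidler \cite{CMS} respond by fixing a finitely additive nonatomic probability on all sets of players. Under equicontinuity assumptions that are uniform across players, they obtain $\varepsilon$-equilibria of several kinds for every $\varepsilon>0$. The $\varepsilon$ cannot be removed. Khan, Qiao, Rath, and Sun \cite{KQRS} show that any failure of countable additivity produces a game with no exact equilibrium.

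\subparagraph{Our question.}
The literature thus offers exact equilibria with measurability, or approximate equilibria without it. We ask whether this choice is forced.

The population measure $m$ does not determine the size of a nonmeasurable coalition. It only places that size between the inner and the outer measure. We therefore keep $m$ as the primitive and let the equilibrium settle what $m$ leaves open. We look for a strategy profile, and for an extension of $m$ to all coalitions, under which every player is exactly optimizing.

\subparagraph{Our contributions.}
\begin{enumerate}
\item[(i)] Such a pair exists in every anonymous game with finitely many actions and continuous payoffs (Theorem \ref{thm:nash}). Neither measurability nor equicontinuity is needed. The extension is countably additive on the $\sigma$-algebra generated by the original one and the equilibrium profile. If the game is measurable, the equilibrium distributions are the classical ones. The extension depends on the game, and this is unavoidable in ZFC (Proposition \ref{pro:fixed}).

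\item[(ii)] Behind this result is a Kakutani theorem for arbitrary families of correspondences (Theorem \ref{thm:fix}). It gives exact versions of the estimated equilibria of \cite{CMS}, including Berk--Nash equilibria for the Kullback--Leibler divergence (Corollary \ref{cor:est}). The method also removes measurability from Schmeidler's theorem for nonanonymous games (Theorem \ref{thm:nonan}) and from Aumann's existence theorem (Theorem \ref{thm:walras}).

\item[(iii)] Finiteness of the action set is the exact limit of Theorem \ref{thm:nash}. For every infinite compact metric action space, the corresponding statement for mixed strategies is false under the continuum hypothesis and true in a model of Carlson \cite{Car} (Theorem \ref{thm:ind}).
\end{enumerate}

The two natural proofs of Theorem \ref{thm:nash} fail (Example \ref{exa:fail}). One cannot always extend $m$ so that the game becomes measurable, and the aggregate best reply correspondence need not have a closed graph. We work instead with measurable hulls, one constraint at a time. Helly's theorem bounds the number of constraints that can be in conflict, and an ordering argument rules out conflicts of bounded size. With infinitely many actions there is no such bound.

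\subparagraph{Related literature.}
Richer players' spaces have been used by Khan and Sun \cite{KS}, Podczeck \cite{Pod}, and He, Sun, and Sun \cite{HSS}, among others, to obtain pure equilibria. There the characteristics remain measurable. Al-Najjar \cite{AlN}, like \cite{CMS} and \cite{KQRS}, works with a fixed finitely additive measure. Khan, Pedersen, and Stinchcombe \cite{KPS} show that every game with bounded payoffs has an equilibrium in finitely additive mixed strategies. Their equilibria are lotteries over profiles, whereas those of Theorem \ref{thm:nash} are single profiles. In their Section 6.2 they ask how equilibria of population games depend on the choice of a finitely additive extension. Letting the equilibrium complete an underspecified model is in the spirit of the endogenous sharing rules of Simon and Zame \cite{SZ}.

Several ingredients of the proofs are borrowed. Gluing local constraints along a finite subcover is a standard device (Browder \cite{Bro}). The ordering in Lemma \ref{lem:order} resembles the moving knife of Dubins and Spanier \cite{DuS}. Lyapunov's theorem for charges is used as in \cite{CMS}. The counterexample in Theorem \ref{thm:ind} combines the threshold game of \cite{KQRS} with the construction of Banach and Kuratowski \cite{BK}. An earlier independence result of this kind, due to Weiss, concerns Egorov's theorem without measurability (see Pinciroli \cite{Pin}).

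\subparagraph{Roadmap.}
Section \ref{sec:space} introduces extensions. Section \ref{sec:games} states the existence theorems, and Section \ref{sec:inf} treats infinite action spaces. The key fixed point argument is in Appendix \ref{app:key}. The remaining proofs are in Appendices \ref{app:real} and \ref{app:proofs}.

\section{Players' spaces and their extensions}\label{sec:space}

Throughout, $(T,\cT,m)$ is a complete, countably additive, atomless probability space. The words measurable, null, and a.e.\ refer to it. An \emph{extension} of $m$ is a finitely additive probability $\lambda$ on the power set of $T$ that agrees with $m$ on $\cT$. Every bounded function is $\lambda$-integrable. The set of extensions is compact under setwise convergence. We use three further facts.

\begin{enumerate}
\item[(E1)] If $P\subseteq T$ meets every non-null measurable set, then $\lambda(P)=1$ for some extension $\lambda$ (\L o\'s and Marczewski \cite{LM}).
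\item[(E2)] Every extension is \emph{strongly continuous}: $T$ has finite partitions into sets of arbitrarily small measure. Thus $(T,\lambda)$ is a nonatomic players' space in the sense of \cite{CMS}.
\item[(E3)] If $\sigma$ is a function on $T$ with finitely many values, every extension is countably additive on the $\sigma$-algebra generated by $\cT$ and $\sigma$.
\end{enumerate}

For (E3), let $P$ be a level set of $\sigma$ and suppose that $E_k\cap P\downarrow\varnothing$ with $E_k\in\cT$. We may assume that $E_k$ decreases, say to $E$. Then $E\cap P=\varnothing$, so $\lambda(E_k\cap P)\le m(E_k\setminus E)\to0$.

\section{Nonatomic games and their exact equilibria}\label{sec:games}

Let $A=\{1,\dots,n\}$ be the set of actions. Let $\Delta\subseteq\R^n$ be the simplex of distributions on $A$, with vertices $\delta_a$. A \emph{game} is a family $u=(u_t)_{t\in T}$ of functions $u_t:A\times\Delta\to\R$. A \emph{profile} is any function $\sigma:T\to A$. Its distribution under an extension $\lambda$ is $\lambda_\sigma=(\lambda(\sigma^{-1}(a)))_{a\in A}$.

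\begin{definition}
A \emph{Nash equilibrium} of $u$ is a profile $\sigma$ together with an extension $\lambda$ such that
\[
u_t(\sigma(t),\lambda_\sigma)\ge u_t(a,\lambda_\sigma)\qquad\forall a\in A,\ \forall t\in T.
\]
\end{definition}

\begin{theorem}\label{thm:nash}
If each $u_t$ is continuous, then $u$ has a Nash equilibrium.
\end{theorem}

\begin{remark}\upshape
We comment on the equilibrium notion.
\begin{enumerate}
\item By (E3), $\sigma$ is an ordinary measurable Nash equilibrium on a countably additive enlargement of $(T,\cT,m)$. The payoffs need not be measurable on that enlargement.
\item The notion adds no outcomes to measurable games. Suppose that $t\mapsto u_t(a,x)$ is measurable for all $a$ and $x$, and let $(\sigma,\lambda)$ be an equilibrium. Define a measurable $\sigma^\lambda:T\to\Delta$ by the Radon--Nikodym theorem:
\begin{equation}\label{eq:density}
\int_E\sigma^\lambda_a\,dm=\lambda(E\cap\sigma^{-1}(a))\qquad\forall E\in\cT,\ \forall a\in A.
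\end{equation}
Then $\sigma^\lambda$ has mean $\lambda_\sigma$ and is a.e.\ supported on best replies to $\lambda_\sigma$. Lyapunov's theorem turns it into a measurable pure equilibrium with the same distribution.
\item No measurable coalition can refute the equilibrium distribution. For each $I\subseteq A$, the share that $\lambda_\sigma$ gives to $I$ lies between the inner and the outer measure of $\sigma^{-1}(I)$.\hfill$\blacktriangle$
\end{enumerate}
\end{remark}

The next observation is due in substance to \cite{KQRS}.

\begin{proposition}\label{pro:fixed}
Let $\mu$ be a finitely additive probability on a $\sigma$-algebra of subsets of $T$. If $\mu$ is not countably additive, some two-action game with $1$-Lipschitz payoffs has no Nash equilibrium under any extension of $\mu$.
\end{proposition}

So Theorem \ref{thm:nash} needs the countable additivity of $m$. Moreover, a single extension that served all games would be a countably additive atomless probability on a power set. ZFC cannot prove that such a probability exists (Ulam \cite{Ula}).

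\begin{example}\label{exa:fail}\upshape
Let $m$ be Lebesgue measure on $[0,1]$, let $n=2$, and let $u_t(2,x)=0$.

(a) Under the continuum hypothesis, some function $c:[0,1]\to[0,1]$ is measurable for no countably additive extension of $m$ \cite{BK}. No such extension makes the game $u_t(1,x)=c(t)-x_1$ measurable.

(b) Partition $[0,1]$ into sets $V_1,V_2,\dots$ of outer measure one, and let $u_t(1,x)=1/k-|x_1-1/2|$ on $V_k$. Let $M(x)$ be the set of all $\lambda_\sigma$, where $\lambda$ is an extension and $\sigma$ is a profile of best replies to $x$. If $x_1=1/2$, then $M(x)=\{\delta_1\}$. Otherwise $V_1$ plays $1$ and $V_k$ plays $2$ for large $k$, so $M(x)=\Delta$ by (E1). The graph of $M$ is not closed.\hfill$\blacktriangle$
\end{example}

Theorem \ref{thm:nash} is a special case of the following result.

\begin{theorem}\label{thm:fix}
Let $K\subseteq\R^d$ be nonempty, compact, and convex. For each $t\in T$, let $F_t:K\rightrightarrows K$ have nonempty values and a closed graph. Then there are an extension $\lambda$ and a function $y:T\to K$ such that
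\[
y(t)\in F_t\Big(\int y\,d\lambda\Big)\qquad\forall t\in T.
\]
\end{theorem}

The values of $F_t$ need not be convex, and the dependence on $t$ is arbitrary. In particular, the theorem also covers games with compact action sets in $K$ whose payoffs depend continuously on one's own action and the mean action, as in Rath \cite{Rat}.

\subsection{Self-confirming, peer-confirming, and Berk--Nash equilibria}

We recall the framework of \cite{CMS}. There are subpopulations $T_1,\dots,T_J\in\cT$ of positive measure, and player $t$ observes subpopulation $j(t)$. Let $\lambda^j_\sigma\in\Delta$ be the distribution of $\sigma$ under $\lambda$ conditional on $T_j$. A \emph{feedback function} $f_t:A\times\Delta\times\Delta\to[0,\infty)$ gives the discrepancy $f_t(a,\beta,x)$ between a belief $\beta$ and a true distribution $x$ when $t$ plays $a$. It is assumed that for all $t$ and $x$, some $\beta$ satisfies $f_t(a,\beta,x)=0$ for all $a$.

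Given $\varepsilon\ge0$, we call $(\sigma,\lambda)$ an \emph{$\varepsilon$-estimated equilibrium} if every player $t$ has a belief $\beta_t\in\Delta$ such that
\[
\sigma(t)\in\arg\max_a u_t(a,\beta_t)\qquad\text{and}\qquad f_t\big(\sigma(t),\beta_t,\lambda_\sigma^{j(t)}\big)\le\varepsilon.
\]

\begin{corollary}\label{cor:est}
\textup{(i)} If each $u_t$ is continuous and each $f_t$ is lower semicontinuous, there is a $0$-estimated equilibrium.

\textup{(ii)} If, for each $t$ separately, the family $\{f_t(a,\beta,\cdot)\}_{a,\beta}$ is equicontinuous, then a single pair $(\sigma,\lambda)$ is an $\varepsilon$-estimated equilibrium for all $\varepsilon>0$.
\end{corollary}

Part (i) gives exact self-confirming equilibria when $f_t$ is the distance between the continuous messages generated by $\beta$ and by $x$. It gives exact peer-confirming equilibria when $f_t=|\beta-x|$.

For Berk--Nash equilibria \cite{EP}, let $Q_t$ be any nonempty compact subset of the relative interior of $\Delta$. Let $D$ be a continuous divergence, such as that of Kullback and Leibler. Put $f_t(a,\beta,x)=0$ if $\beta$ minimizes $D(x\|\cdot)$ on $Q_t$, and $f_t(a,\beta,x)=1$ otherwise. By Berge's theorem $f_t$ is lower semicontinuous, so part (i) applies. The convexity and uniformity assumptions of \cite[Corollary 4]{CMS} are not needed. The difference in the other direction is that \cite{CMS} take $\lambda$ as given.

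\subsection{Nonanonymous games}

In the general model of \cite{Sch}, payoffs depend on who plays what. Let $m$ be Lebesgue measure on $T=[0,1]$. Let $Z_\Delta$ be the set of measurable functions $T\to\Delta$, modulo null sets, with the weak topology of $L^2$. Under an extension $\lambda$, an arbitrary profile $\sigma$ is represented in $Z_\Delta$ by the function $\sigma^\lambda$ of \eqref{eq:density}. If $\sigma$ is measurable, then $\sigma^\lambda(t)=\delta_{\sigma(t)}$ a.e.

\begin{theorem}\label{thm:nonan}
For each $t\in[0,1]$, let $u_t:A\times Z_\Delta\to\R$ be continuous. Then there are a profile $\sigma$ and an extension $\lambda$ such that $\sigma(t)$ maximizes $u_t(\cdot,\sigma^\lambda)$ for every $t$.
\end{theorem}

For example, each player may care about the distribution of actions in a measurable neighborhood of his own, and these neighborhoods may be assigned to players in any way.

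\subsection{Competitive equilibria}

We return to a general $(T,\cT,m)$. There are $\ell$ goods. Trader $t$ has an endowment $e_t\in\R^\ell_+$ and a continuous utility $U_t:\R^\ell_+\to\R$ that is strictly increasing in each good. For $h\ge0$ we put $\int h\,d\lambda=\sup_N\int\min\{h,N\}\,d\lambda$.

\begin{theorem}\label{thm:walras}
Suppose that $\sum_je_{tj}\le g(t)$ for some $m$-integrable $g$. Suppose also that each set $\{t:e_{tj}>0\}$ has positive inner measure. Then there are an extension $\lambda$, a price vector $p\gg0$, and bundles $(x_t)_{t\in T}$ such that each $x_t$ maximizes $U_t$ on $\{x\in\R_+^\ell:p\cdot x\le p\cdot e_t\}$ and
\[
\int x_t\,d\lambda=\int e_t\,d\lambda.
\]
\end{theorem}

Both hypotheses hold when the endowments are integrable with a strictly positive mean, as in \cite{Aum}. Preferences need be neither convex nor measurable.

\section{Infinitely many actions}\label{sec:inf}

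Let $m$ be Lebesgue measure on $[0,1]$. Let $A$ be a compact metric space, and let $\cP(A)$ be its space of Borel probabilities with a metric for weak convergence. As in Mas-Colell \cite{Mas}, each player has a continuous payoff $u_t:A\times\cP(A)\to\R$, but we assume no measurability in $t$.

A \emph{mixed profile} is any function $\tau:T\to\cP(A)$. Its distribution $\lambda_\tau\in\cP(A)$ under an extension $\lambda$ is defined by
\[
\int_A\varphi\,d\lambda_\tau=\int_T\Big(\int_A\varphi\,d\tau_t\Big)d\lambda(t)\qquad\forall\varphi\in C(A).
\]
The pair $(\tau,\lambda)$ is a \emph{mixed equilibrium} if each $\tau_t$ is concentrated on the maximizers of $u_t(\cdot,\lambda_\tau)$.

Carlson \cite{Car} proved that if ZFC is consistent, then so is ZFC together with the following axiom.
\begin{enumerate}
\item[(EA)] For every countable family of subsets of $[0,1]$, Lebesgue measure has a countably additive extension to a $\sigma$-algebra containing that family.
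\end{enumerate}

\begin{theorem}\label{thm:ind}
Let $A$ be any infinite compact metric space.
\begin{enumerate}
\item[\textup{(i)}] Under the continuum hypothesis, some game with action space $A$ and $1$-Lipschitz payoffs has no mixed equilibrium.
\item[\textup{(ii)}] Under \textup{(EA)}, every game with action space $A$ has a mixed equilibrium.
\end{enumerate}
Hence, if ZFC is consistent, it neither proves nor refutes that all games with action space $A$ have a mixed equilibrium.
\end{theorem}

A single convergent sequence of actions is thus enough to make Shapley's problem undecidable. We do not know the exact set-theoretic strength of the existence statement.

\appendix
\section{Appendix}

\subsection{The key fixed point argument}\label{app:key}

Let $(X,\rho)$ be a metric space, and let $S$ range over the finite subsets of $\N=\{1,2,\dots\}$. A \emph{system} is a family $w=(w_S)$ of $1$-Lipschitz functions $w_S:X\to[0,1]$ with $w_\varnothing\equiv1$. A pair $(x,i)\in X\times\N$ is \emph{regular} for $w$ if
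\[
w_S(x)>0\implies w_{S\cup\{i\}}(x)>0\qquad\forall S.
\]
Put $N_0(x,i)=i$. Let $N_{k+1}(x,i)$ be the least integer $N\ge N_k(x,i)$ such that
\[
w_S(x)=0\quad\text{or}\quad w_S(x)\ge2/N\qquad\forall S\subseteq\{1,\dots,N_k(x,i)\}.
\]

\begin{lemma}\label{lem:order}
Let $(x_1,i_1),\dots,(x_q,i_q)$ be regular for $w$. If $\xi\in X$ satisfies $\rho(\xi,x_j)<1/N_q(x_j,i_j)$ for all $j$, then $w_{\{i_1,\dots,i_q\}}(\xi)>0$.
\end{lemma}

\pf{Proof} Relabel the pairs as follows. For $k=1,\dots,q$ in turn, give the label $k$ to a pair that minimizes $N_k$ among those not yet labeled. Writing $N_k^j=N_k(x_j,i_j)$, we then have $N_k^k\le N_k^j$ whenever $j\ge k$. Let $S_k=\{i_1,\dots,i_k\}$ and $S_0=\varnothing$. We show by induction on $k\ge1$ that
\begin{equation}\label{eq:ind}
S_k\subseteq\{1,\dots,N_k^k\}\qquad\text{and}\qquad w_{S_k}(\xi)\ge1/N_k^k.
\end{equation}
We first check that $S_k\subseteq\{1,\dots,N_{k-1}^k\}$ and $w_{S_{k-1}}(x_k)>0$. This is clear for $k=1$. For $k>1$, the inclusion follows from \eqref{eq:ind} for $k-1$, because $N_{k-1}^{k-1}\le N_{k-1}^k$ and $i_k=N_0^k\le N_{k-1}^k$. Positivity follows from the Lipschitz property and
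\[
\rho(\xi,x_k)<1/N_q^k\le1/N_{k-1}^{k-1}\le w_{S_{k-1}}(\xi).
\]
Regularity now gives $w_{S_k}(x_k)>0$, so $w_{S_k}(x_k)\ge2/N_k^k$ by the definition of $N_k^k$. Since $\rho(\xi,x_k)<1/N_k^k$, we obtain \eqref{eq:ind}.\eop

Fix a nonempty compact convex $K\subseteq\R^d$. Let $Z$ be the set of $z\in L^2(m;\R^d)$ with values in $K$ a.e. It is convex, and compact in the weak topology, which we use throughout. Enumerate as $H_1,H_2,\dots$ the open half-spaces of $\R^d$ with rational coefficients. Put $H_S=\bigcap_{i\in S}H_i$, with $H_\varnothing=\R^d$.

Let $(C_t)_{t\in T}$ be any family of subsets of $K$. We say that $z\in Z$ is \emph{compatible} with $(C_t)$ if, for all $i\in\N$ and $L\in\cT$,
\[
C_t\subseteq H_i\ \text{ for all }t\in L\implies z(t)\in\overline{H_i}\ \text{ for a.e. }t\in L.
\]

A \emph{hull} of $E\subseteq T$ is a measurable set $\widehat E\supseteq E$ such that all measurable subsets of $\widehat E\setminus E$ are null. Every set has a hull, and a countable union of hulls is a hull of the union. We take $\widehat\varnothing=\varnothing$.

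\begin{lemma}\label{lem:key}
Let $(X,\rho)$ be a separable metric space and $\pi:Z\to X$ a continuous map. For each $t\in T$, let $F_t:X\rightrightarrows K$ be upper hemicontinuous with nonempty values. Then some $z\in Z$ is compatible with $(F_t(\pi z))_{t\in T}$.
\end{lemma}

\pf{Proof} Suppose not. Then for each $z\in Z$ there are $i(z)\in\N$ and a non-null $L(z)\in\cT$ such that
\begin{equation}\label{eq:refute}
F_t(\pi z)\subseteq H_{i(z)}\quad\text{and}\quad z(t)\notin\overline{H_{i(z)}}\qquad\forall t\in L(z).
\end{equation}

\emph{Step 1: a measurable family of systems.} Let $\mathcal B$ be a countable base of nonempty open subsets of $X$, with $X\in\mathcal B$. For $B\in\mathcal B$ and finite $S\subseteq\N$, choose a hull $\widehat E(B,S)$ of
\[
E(B,S)=\{t:F_t(x)\subseteq H_S\ \ \forall x\in B\}.
\]
With the conventions $\sup\varnothing=0$ and $\rho(x,\varnothing)=\infty$, define
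\[
w^t_S(x)=\sup\big\{\min\{1,\rho(x,X\setminus B)\}:B\in\mathcal B,\ t\in\widehat E(B,S)\big\}.
\]
Each $w^t$ is a system, and $w_S^t(x)$ is measurable in $t$. Hence the integers $N^t_k(x,i)$ associated with $w^t$ are measurable in $t$. If $w_S^t(x)>0$, then some $E(B,S)$ is nonempty. Therefore
\begin{equation}\label{eq:nonempty}
w_S^t(x)>0\implies K\cap H_S\ne\varnothing.
\end{equation}

\emph{Step 2: regularity.} Let
\[
P(x,S)=\{t:w^t_S(x)>0\},\qquad Q(x,S)=\{t:F_t(x)\subseteq H_S\}.
\]
We have $P(x,S)=\bigcup_{B\ni x}\widehat E(B,S)$. By upper hemicontinuity, $Q(x,S)=\bigcup_{B\ni x}E(B,S)$. So $P(x,S)$ is a hull of $Q(x,S)$.

Fix $z$, and write $x=\pi z$ and $i=i(z)$. By \eqref{eq:refute},
\[
L(z)\cap Q(x,S)\subseteq Q(x,S\cup\{i\})\subseteq P(x,S\cup\{i\}).
\]
The measurable set $(L(z)\cap P(x,S))\setminus P(x,S\cup\{i\})$ thus lies in $P(x,S)\setminus Q(x,S)$, and is null. There are countably many $S$, so $(x,i)$ is regular for $w^t$ for a.e.\ $t\in L(z)$. We can therefore shrink $L(z)$, keeping it measurable and non-null, and find $N(z)\in\N$ such that for all $t\in L(z)$
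\begin{equation}\label{eq:reg}
(\pi z,i(z))\text{ is regular for }w^t\qquad\text{and}\qquad N^t_{d+1}(\pi z,i(z))\le N(z).
\end{equation}

\emph{Step 3: gluing.} Define
\begin{align*}
Y(z)&=\{y\in Z:y(t)\in\overline{H_{i(z)}}\text{ for a.e. }t\in L(z)\},\\
O(z)&=\{y\in Z\setminus Y(z):\rho(\pi y,\pi z)<1/N(z)\}.
\end{align*}
The set $Y(z)$ is convex and norm closed, hence weakly closed. So $O(z)$ is open, and it contains $z$ by \eqref{eq:refute}. Choose $z_1,\dots,z_r$ such that the sets $O(z_j)$ cover $Z$, and put
\[
G(z)=\bigcap_{j:\,z\in O(z_j)}Y(z_j).
\]
The correspondence $G$ has convex values. Its graph is closed, because the $O(z_j)$ are open and the $Y(z_j)$ are closed.

We claim that $G(z)\ne\varnothing$. For $t\in T$, let $I(t)$ be the set of indices $j$ with $z\in O(z_j)$ and $t\in L(z_j)$. Take any $q\le d+1$ indices in $I(t)$. By \eqref{eq:reg}, Lemma \ref{lem:order} applies to the system $w^t$, the corresponding pairs $(\pi z_j,i(z_j))$, and the point $\xi=\pi z$. By \eqref{eq:nonempty}, the corresponding convex sets $K\cap H_{i(z_j)}$ have a common point. Helly's theorem then gives a point $y(t)\in K$ that lies in $H_{i(z_j)}$ for all $j\in I(t)$. We choose $y(t)$ to depend only on $I(t)$. Then $y$ is measurable and $y\in G(z)$.

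By the Kakutani--Fan--Glicksberg theorem \cite[Chapter 17]{AB}, some $z$ lies in $G(z)$. Pick $j$ with $z\in O(z_j)$. Then $z\in O(z_j)\cap Y(z_j)=\varnothing$, a contradiction.\eop

\subsection{From compatible functions to profiles}\label{app:real}

\begin{lemma}\label{lem:real}
Let each $C_t\subseteq K$ be nonempty, compact, and convex, and let $z\in Z$ be compatible with $(C_t)$. Then there are an extension $\lambda$ and a function $y$ with $y(t)\in C_t$ for all $t$ such that
\[
\int_Ey\,d\lambda=\int_Ez\,dm\qquad\forall E\in\cT.
\]
\end{lemma}

\pf{Proof} Let $\Theta$ be the space of nonempty compact convex subsets of $K$. It is compact under the Hausdorff metric $d_H$. Let $(V_k)$ be a countable base of $\Theta$, and let $D_k$ be a hull of $\{t:C_t\in V_k\}$. Put
\[
R(t)=\Theta\setminus\bigcup\{V_k:t\notin D_k\},\qquad R^*(t)=\bigcup_{C\in R(t)}C.
\]
Both sets are compact, $C_t\in R(t)$, and the graph of $R$ is product measurable.

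The inclusion $R^*(t)\subseteq H_i$ holds exactly when the compact set $\{C\in\Theta:C\not\subseteq H_i\}$ is covered by finitely many $V_k$ with $t\notin D_k$. So $L_i=\{t:R^*(t)\subseteq H_i\}$ is measurable. Since $C_t\subseteq H_i$ on $L_i$, compatibility gives $z(t)\in\overline{H_i}$ a.e.\ on $L_i$. By strict separation, $z(t)\in\conv R^*(t)$ a.e.

By Carath\'eodory's theorem, for a.e.\ $t$ we can write
\[
z(t)=\sum_{j=0}^d\alpha_j(t)z^j(t),\qquad z^j(t)\in C^j(t)\in R(t),
\]
with convex weights $\alpha_j(t)$. Averaging the points that come from the same convex set, we may require that $z^i(t)=z^j(t)$ whenever $C^i(t)=C^j(t)$. These conditions define a product measurable set. By Aumann's selection theorem \cite[Chapter 18]{AB}, we may take $\alpha_j$, $z^j$, and $C^j$ measurable. On the exceptional null set we give them arbitrary constant values, with convex weights.

Let $\iota(t)$ be an index $j$ that minimizes $d_H(C_t,C^j(t))$. Let $y(t)$ be the point of $C_t$ nearest to $z^{\iota(t)}(t)$. We claim that for all $j$ and $\varepsilon>0$ the set
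\[
P_{j,\varepsilon}=\{t:|y(t)-z^j(t)|<\varepsilon\}
\]
meets every non-null $L\in\cT$. We may assume that $L$ avoids the exceptional set. Let $\eta(t)>0$ be the minimum of $\varepsilon$ and half of each nonzero distance between two of $C^0(t),\dots,C^d(t)$. For some $k$, the measurable set
\[
L'=\{t\in L:C^j(t)\in V_k,\ \operatorname{diam}V_k<\eta(t)\}
\]
is non-null. Since $C^j(t)\in R(t)$, we have $L'\subseteq D_k$. As $D_k$ is a hull, some $t\in L'$ has $C_t\in V_k$. For this $t$ we get $d_H(C_t,C^j(t))<\eta(t)$, and so $d_H(C^{\iota(t)}(t),C^j(t))<2\eta(t)$. Hence $C^{\iota(t)}(t)=C^j(t)$ and $z^{\iota(t)}(t)=z^j(t)$. It follows that $|y(t)-z^j(t)|\le d_H(C_t,C^j(t))<\varepsilon$, which proves the claim.

The sets $P_{j,\varepsilon}$ decrease as $\varepsilon\downarrow0$. By (E1) and compactness, some extension $\lambda_j$ gives all of them measure one. Thus $\int|y-z^j|\,d\lambda_j=0$. Define $\lambda(B)=\sum_j\int_B\alpha_j\,d\lambda_j$ for $B\subseteq T$. This is an extension, and for $E\in\cT$
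\[
\int_Ey\,d\lambda=\sum_j\int_E\alpha_jy\,d\lambda_j=\sum_j\int_E\alpha_jz^j\,dm=\int_Ez\,dm.
\]
\eop

\begin{lemma}\label{lem:pure}
Let $\lambda$ be an extension, let $C_t\subseteq K$, and let $y(t)\in\conv C_t$ for all $t$. Then some function $y'$ satisfies $y'(t)\in C_t$ for all $t$ and $\int y'\,d\lambda=\int y\,d\lambda$.
\end{lemma}

\pf{Proof} Let $\mathcal I\subseteq\R^d$ be the set of $\lambda$-integrals of selections of $(C_t)$. We first show that $\mathcal I$ is convex. Let $v$ and $v'$ be selections, and let $\alpha\in(0,1)$. For a large constant $c$, the charges
\[
\lambda,\qquad B\mapsto\int_B(v_k+c)\,d\lambda,\qquad B\mapsto\int_B(v'_k+c)\,d\lambda\qquad(k=1,\dots,d)
\]
are positive and bounded, and strongly continuous by (E2). Their joint range is convex by \cite[Theorem 11.4.9]{RR}. So some $B$ satisfies $\int_Bv\,d\lambda=\alpha\int v\,d\lambda$ and $\int_Bv'\,d\lambda=\alpha\int v'\,d\lambda$. Using $v$ on $B$ and $v'$ elsewhere proves convexity.

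Now write $y=\sum_{j=0}^d\alpha_jv^j$ with selections $v^j$ and convex weights $\alpha_j(t)$. For $s\in[0,1]$ define the selection
\[
y^s=v^0+\sum_{j=1}^d1_{\{\alpha_0+\dots+\alpha_{j-1}\le s\}}(v^j-v^{j-1}).
\]
The map $\phi(s)=\int y^s\,d\lambda$ takes values in $\mathcal I$, and its coordinates are differences of monotone functions. The Riemann sums of $s\mapsto y^s(t)$ converge to $y(t)$ uniformly in $t$. Hence $\int_0^1\phi(s)\,ds=\int y\,d\lambda$. The mean of a bounded Borel function with values in a convex subset of $\R^d$, closed or not, lies in that subset. So $\int y\,d\lambda\in\mathcal I$.\eop

\subsection{Proofs of the results in the main text}\label{app:proofs}

\pf{Proof of Theorem \ref{thm:fix}} Apply Lemma \ref{lem:key} with $X=K$ and $\pi z=\int z\,dm$. We obtain $z$ compatible with $(F_t(x))$, where $x=\int z\,dm$. Then $z$ is also compatible with $(\conv F_t(x))$. Lemma \ref{lem:real} gives $\lambda$ and $y$ with $y(t)\in\conv F_t(x)$ and $\int y\,d\lambda=x$. Lemma \ref{lem:pure} replaces $y$ by a selection of $(F_t(x))$ with the same integral.\eop

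\pf{Proof of Theorem \ref{thm:nash}} Apply Theorem \ref{thm:fix} with $K=\Delta$ and $F_t(x)=\{\delta_a:a\text{ maximizes }u_t(\cdot,x)\}$. Define $\sigma$ by $y(t)=\delta_{\sigma(t)}$, and note that $\int y\,d\lambda=\lambda_\sigma$.\eop

\pf{Proof of Proposition \ref{pro:fixed}} There are $\alpha>0$ and sets $T=E_1\supseteq E_2\supseteq\cdots$ with empty intersection and $\mu(E_k)\ge\alpha$ for all $k$. Let $k(t)=\max\{k:t\in E_k\}$, and put
\[
u_t(1,x)=1-\alpha/2+1/k(t)-x_1,\qquad u_t(2,x)=0.
\]
Let $x$ be an equilibrium distribution. If $x_1\le1-\alpha/2$, everyone plays $1$, so $x_1=1$. If $x_1>1-\alpha/2$, all of $E_k$ plays $2$ for large $k$, so $x_1\le1-\alpha$. Both cases are contradictory.\eop

\pf{Proof of Corollary \ref{cor:est}} With $\inf\varnothing=\infty$, let
\[
h_t(a,x)=\inf\{f_t(a,\beta,x):\beta\in\Delta,\ a\text{ maximizes }u_t(\cdot,\beta)\}.
\]
In both cases $h_t(a,\cdot)$ is lower semicontinuous, and in case (i) the infimum is attained when it is finite. So $B_t(x)=\{a:h_t(a,x)=0\}$ has a closed graph. Its values are nonempty by the standing assumption on $f_t$.

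Put $v(t,a)=\big(1_{T_j}(t)\,\delta_a/m(T_j)\big)_{j\le J}\in\R^{nJ}$. Let $K$ be a compact convex set containing all these vectors, and let $r=(r^1,\dots,r^J)$ be the nearest point projection onto $\Delta^J$. Apply Theorem \ref{thm:fix} to
\[
F_t(y)=\{v(t,a):a\in B_t(r^{j(t)}(y))\}.
\]
Every profile satisfies $\int v(t,\sigma(t))\,d\lambda=(\lambda^j_\sigma)_{j\le J}\in\Delta^J$. We thus obtain $\sigma$ and $\lambda$ with $h_t(\sigma(t),\lambda_\sigma^{j(t)})=0$ for all $t$. This proves both parts.\eop

\pf{Proof of Theorem \ref{thm:nonan}} Take $K=\Delta$, so that $Z=Z_\Delta$ is compact and metrizable. Apply Lemma \ref{lem:key} with $X=Z$ and $\pi$ the identity. We obtain $z$ compatible with $(\{\delta_a:a\in B_t\})_{t\in T}$, where $B_t$ is the set of maximizers of $u_t(\cdot,z)$.

By a theorem of Lusin and Sierpi\'nski (see \cite{GL}), every subset of $\R$ can be split into any finite number of pieces, each having the outer measure of the whole subset. For each nonempty $C\subseteq A$, split $\{t:B_t=C\}$ in this way into pieces indexed by $a\in C$. Let $\sigma$ equal $a$ on the piece indexed by $a$. Then $\sigma(t)\in B_t$ for all $t$. Moreover, any measurable set that misses $\sigma^{-1}(a)$ meets $\{t:a\in B_t\}$ in a null set.

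Consequently, if $L\in\cT$ and $\delta_{\sigma(t)}\in H_i$ for all $t\in L$, then $\{\delta_a:a\in B_t\}\subseteq H_i$ for a.e.\ $t\in L$. So $z$ is compatible with the singletons $(\{\delta_{\sigma(t)}\})$. Lemma \ref{lem:real} gives an extension $\lambda$ with $\sigma^\lambda=z$.\eop

\pf{Proof of Theorem \ref{thm:walras}} \emph{Step 1: reduction to bounded endowments.} We may assume $g\ge1$. Let $c=\int g\,dm$. Consider the market with measure $dm'=g\,dm/c$, endowments $e_t/g(t)$, and utilities $x\mapsto U_t(g(t)x)$. Suppose that it has an equilibrium $(\lambda',p,x')$. Then $x'$ is bounded, since $p\gg0$. The formula $\lambda(B)=c\int_B(1/g)\,d\lambda'$ defines an extension of $m$. For bounded $h\ge0$,
\[
\int\min\{gh,N\}\,d\lambda=c\int\min\{h,N/g\}\,d\lambda'\longrightarrow c\int h\,d\lambda',
\]
because $m'(g>N)\to0$. Hence $(\lambda,p,gx')$ is an equilibrium of the original market. From now on we assume $\sum_je_{tj}\le1$.

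\emph{Step 2: the correspondences.} Choose $b>0$ and sets $L_j\in\cT$ with $m(L_j)\ge b$ and $e_{tj}>0$ on $L_j$. Put $M=2/b$. Let $P$ be the price simplex. For $p\gg0$ in $P$, the demand $D_t(p)$ is nonempty and compact, is upper hemicontinuous in $p$, and exhausts the budget. To each $x\in D_t(p)$ associate vectors $v$ and $w$ with
\[
v_j=p_j(x_j-e_{tj})\in[-1,1],\qquad w_j=\min\{x_j,M\}-e_{tj}\in[-1,M].
\]
Let $\Gamma_t$ be the correspondence on $P$ whose graph is the closure of the set of all such triples $(p,v,w)$. Its values are nonempty, and taking the closure adds nothing at prices $p\gg0$.

Let $p$ have a zero coordinate, and suppose $p\cdot e_t>0$. If $p^k\to p$, $p^k\gg0$, and $x^k\in D_t(p^k)$, then $(x^k)$ is unbounded. Indeed, take any limit point, add one unit of a free good, and scale the result down slightly. The new bundle is affordable at $p^k$ and strictly better than $x^k$ for infinitely many $k$, which is impossible. The demand for goods with $p_j>0$ stays bounded. So every $(v,w)\in\Gamma_t(p)$ has $w_j=M-e_{tj}$ for some $j$ with $p_j=0$.

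On $K=P\times[-1,1]^\ell\times[-1,M]^\ell$, put $c_j=v_j^++w_j^+$ and
\[
F_t(p,v,w)=\Big\{\Big(\frac{p_j+c_j}{1+\sum_kc_k}\Big)_{j\le\ell}\Big\}\times\Gamma_t(p).
\]
Theorem \ref{thm:fix} gives $\lambda$ and $y$. Write $\int y\,d\lambda=(p,\bar v,\bar w)$. The first block of the fixed point condition says that, for some $\kappa\ge0$,
\begin{equation}\label{eq:kappa}
\bar v_j^++\bar w_j^+=\kappa p_j\qquad\forall j.
\end{equation}

\emph{Step 3: market clearing.} Suppose that $I=\{j:p_j=0\}$ is nonempty, and pick $k\notin I$. The sum $\sum_{j\in I}w_j(t)$ is at least $-1$ for all $t$, and at least $M-1$ on $L_k$. So $\sum_{j\in I}\bar w_j\ge Mb-1>0$, contrary to \eqref{eq:kappa}. Therefore $p\gg0$, and each $y(t)$ comes from some $x_t\in D_t(p)$.

Let $\zeta=\int(x_t-e_t)\,d\lambda$. Then $p\cdot\zeta=0$, $\bar v_j=p_j\zeta_j$, and $\bar w_j\le\zeta_j$. If $\kappa>0$, then \eqref{eq:kappa} gives $\zeta\gg0$, which is impossible. So $\kappa=0$. Then $\zeta\le0$, and $p\cdot\zeta=0$ forces $\zeta=0$.\eop

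\pf{Proof of Theorem \ref{thm:ind}} (i) \emph{Step 1: the types.} We recall the construction of \cite{BK}. By the continuum hypothesis, enumerate $[0,1]$ as $(t_\alpha)_{\alpha<\omega_1}$ and the sequences of strictly positive reals as $(r^\alpha)_{\alpha<\omega_1}$. For each $\alpha$, choose a surjection $\psi_\alpha:\N\to\{\beta:\beta\le\alpha\}$, and put $\theta_i(t_\alpha)=r_i^{\psi_\alpha(i)}/2>0$. Then for every strictly positive sequence $(r_i)$,
\begin{equation}\label{eq:BK}
\text{all but countably many }t\text{ satisfy }\theta_i(t)<r_i\text{ for some }i.
\end{equation}

\emph{Step 2: the game.} Choose distinct points $a_0,a_1,\dots,a_\infty$ in $A$ with $a_i\to a_\infty$, and let $A_0$ be the closed set that they form. For $0\le i<\infty$, choose a continuous $\varphi_i:A\to[0,1]$ that equals $1$ at $a_i$ and $0$ on the rest of $A_0$. For $\mu\in\cP(A)$ put
\[
x_i(\mu)=\int\varphi_i\,d\mu,\qquad s(\mu)=\tfrac12-x_0(\mu),\qquad r_i(\mu)=2^{-i-2}-x_i(\mu)\quad(i\ge1).
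\]
Define $\gamma_t(\mu)\in A_0$ as follows. Look for the least $i\ge1$ such that $s(\mu)>1/i$ or $\theta_i(t)<r_i(\mu)$. If there is none, let $\gamma_t(\mu)=a_\infty$. If there is one, let $\gamma_t(\mu)=a_0$ when $s(\mu)>1/i$, and $\gamma_t(\mu)=a_i$ otherwise.

Let $u_t(a,\mu)$ be minus the distance from $(a,\mu)$ to the set $\{(\gamma_t(\nu),\nu):\nu\in\cP(A)\}$. This function is $1$-Lipschitz. The set $B_t(\mu)\subseteq A_0$ of best replies to $\mu$ consists of the limits of $\gamma_t(\mu_k)$ along sequences $\mu_k\to\mu$. The continuity of $s$ and $r_i$ gives three properties.
\begin{enumerate}
\item[(a)] If $a_i\in B_t(\mu)$ with $1\le i<\infty$, then $\theta_i(t)\le r_i(\mu)$. Indeed, $a_i$ is isolated in $A_0$, so $\gamma_t(\mu_k)=a_i$ eventually.
\item[(b)] If $s(\mu)>1/N$, then $B_t(\mu)\subseteq\{a_0,\dots,a_{N-1}\}$. Indeed, $\gamma_t$ takes only these values near $\mu$.
\item[(c)] If $s(\mu)\le0$ and $\theta_i(t)<r_i(\mu)$ for some $i$, then $a_0\notin B_t(\mu)$. Indeed, near $\mu$ we have $s<1/i$ and $\theta_i(t)<r_i$, so $\gamma_t\in\{a_1,\dots,a_i\}$.
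\end{enumerate}

\emph{Step 3: nonexistence.} Suppose that $(\tau,\lambda)$ is a mixed equilibrium, and evaluate $x_i$, $s$, and $r_i$ at $\lambda_\tau$. Each $\tau_t$ is concentrated on $A_0$, so $x_i=\int\tau_t(\{a_i\})\,d\lambda$ for $0\le i<\infty$.

If $r_i\le0$ for some $i\ge1$, then nobody plays $a_i$, by (a). This gives $x_i=0$ and $r_i>0$, a contradiction. Hence $r_i>0$, that is $x_i<2^{-i-2}$, for every $i\ge1$.

If $s>0$, choose $N$ with $s>1/N$. By (b), $x_0=1-\sum_{1\le i<N}x_i\ge3/4$, so $s<0$. If $s\le0$, then by \eqref{eq:BK} and (c) only countably many players give positive probability to $a_0$. They form a null set, so $x_0=0$ and $s=1/2$. Both cases are contradictory.

\medskip
(ii) The space $\mathcal U=C(A\times\cP(A))$ is separable. Apply (EA) to the preimages under $t\mapsto u_t$ of a countable base of $\mathcal U$. This gives a countably additive extension $m'$ of $m$ for which $t\mapsto u_t$ is measurable. Let $\eta$ be the law of this map under $m'$.

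By Mas-Colell \cite[Theorem 1]{Mas}, there is a Borel probability $\nu$ on $\mathcal U\times A$, with marginals $\eta$ and $\nu_A$, such that $a$ maximizes $v(\cdot,\nu_A)$ for $\nu$-a.e.\ $(v,a)$. Disintegrate $\nu$ into conditional probabilities $(\nu_v)_{v\in\mathcal U}$ on $A$. Let $\tau_t=\nu_{u_t}$ when this measure is concentrated on best replies of $t$ to $\nu_A$, which holds $m'$-a.e. For the other players, let $\tau_t$ be a point mass at a best reply. Any finitely additive extension $\lambda$ of $m'$ to all sets satisfies $\lambda_\tau=\nu_A$. So $(\tau,\lambda)$ is a mixed equilibrium.

The last assertion follows because the continuum hypothesis and (EA) are each consistent with ZFC, provided ZFC is consistent.\eop

\end{document}
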